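# Approximation Schemes and Tight Bounds for Stochastic Extensible Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic extensible bin packing problem (SEBP), $n$ jobs of independent random length are scheduled on $m$ machines, and each machine costs the larger of its workload and $1$. Sagnol and Schmidt genannt Waldschmidt proved that a fixed assignment version of the LEPT rule is within a factor $1+e^{-1}$ of the optimal non-anticipatory policy. We lower this guarantee to $1+\varepsilon$. We give an adaptive policy that is computable in time $f(\varepsilon)$ times a polynomial, for any number of machines and arbitrary distributions. A fully polynomial scheme does not exist unless P = NP.

We also settle the questions on fixed assignments that their analysis left open. The ratio of LEPT to the best fixed assignment is exactly $4/3$, and both $4/3$ and $1+e^{-1}$ hold for list scheduling in any order. The price of fixed assignments remains $1+e^{-1}$ for unequal bins and unrelated machines. Finally, the best fixed assignment can be approximated within $1+\varepsilon$.

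## 1. Stochastic Extensible Bin Packing

In *extensible bin packing*, items are distributed over $m$ unit bins, and a bin with content $x$ costs $\max(x,1)$. In scheduling terms, each machine is paid for a regular shift and additionally for its overtime. Operating rooms are the standard example. The length of an operation is only known once it is over, which leads to the stochastic problem studied here.

**Related work.** The deterministic problem is strongly NP-hard [6] and has approximation schemes [2, 11]. List scheduling is $5/4$-competitive for it [19].

SEBP was introduced in [16]. The closest work to ours is that of Sagnol and Schmidt genannt Waldschmidt [14]. They showed that the fixed assignment policy $\mathrm{LEPT}_{\mathcal F}$ is a $(1+e^{-1})$-approximation of the optimal policy, and that no fixed assignment policy has a better guarantee. Against the best fixed assignment, they located its ratio in $[4/3,\,1+e^{-1}]$. They asked for a policy with ratio below $4/3$ in that class, and for a treatment of unequal bins. Better bounds are known under distributional assumptions [14, 15]. For adaptive policies, the best earlier guarantee we know is $5/4$. It is deduced from [19] in [14] for jobs of length at most $1$, and truncation removes this restriction.

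Our scheme builds on several known ideas. Block-adaptive policies are due to Bhalgat, Goel and Khanna [5] and were developed in [7, 12, 17]. In those works, the outcome of an action is seen before the next action is chosen. In SEBP, jobs run concurrently and reveal their lengths only as time passes, and this is the main difficulty. We also use the merging of small jobs from [2] and a time-indexed relaxation like that of Skutella, Sviridenko and Uetz [18]. For total completion time and Bernoulli jobs, approximation schemes appear in [3, 8].

**Stochastic scheduling.** The processing times $P_1,\dots,P_n\ge0$ are independent with finite means, and $n>m$. Jobs cannot be preempted. A *policy* decides over time which jobs to start, using only what it has observed so far [13]. It may leave machines idle. The start time $S_j$ and the machine $A_j$ of job $j$ are independent of $P_j$. We use randomized policies in proofs. They are mixtures of deterministic policies, so they do not improve the optimum.

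If $X_i$ is the last completion time on machine $i$, the cost of a policy $\Pi$ is
$$\Phi(\Pi)=\sum_{i=1}^m\mathbb E\max(X_i,1).$$
For *unequal bins*, machine $i$ has a capacity $c_i>0$ and costs $\max(X_i,c_i)$.

For the approximation schemes, we assume that the distribution functions can be evaluated at rational points in polynomial time. The running time of a policy includes both preprocessing and all its decisions.

**Classes of policies and performance ratios.** As in [14], $\mathcal P$ is the class of all policies and $\mathcal F$ is the class of non-idling policies with a fixed job-to-machine assignment. A policy is a *$\kappa$-approximation in the class $\mathcal C$* if its cost is at most $\kappa\,OPT_{\mathcal C}$. The *price of fixed assignments* is the supremum of $OPT_{\mathcal F}/OPT_{\mathcal P}$ over all instances.

**Notation 1.1.** The *mass* of job $j$ is $a_j=\mathbb E\min(P_j,1)$, and the mass of a set of jobs is the sum of their masses. Let $s=\sum_j\mathbb EP_j$ and $\beta=s-\sum_ja_j$. The *waste* of a set $J$ is $W(J)=\mathbb E(1-\sum_{j\in J}P_j)^+$.

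A fixed assignment $J_1,\dots,J_m$ costs $s+\sum_iW(J_i)$. We use the bounds
$$OPT_{\mathcal F}\ge OPT_{\mathcal P}\ge\max(s,m+\beta),\qquad W(J)\le\prod_{j\in J}(1-a_j).\tag{1}$$
The first is [14, Proposition 2.2 and Lemma 4.3]. The second is essentially [14, Lemma 3.2]. It follows from independence and the inequality $(1-\sum y_j)^+\le\prod(1-y_j)$ for $y_j\in[0,1]$.

**Organization and main results.** Section 2 proves the tight ratios $1+e^{-1}$ and $4/3$ for list scheduling in any order. Section 3 determines the price of fixed assignments for unequal bins. Sections 4 and 5 treat many and few machines, respectively. Together they prove our main result, Theorem 5.5, which is an efficient approximation scheme in the class $\mathcal P$. Section 6 gives a scheme in the class $\mathcal F$.

## 2. Approximation ratio of LEPT and of list scheduling

The policy $\mathrm{LS}_{\mathcal F}$ takes the jobs in an arbitrary order and assigns each one to a machine of least expected load. It can therefore be run online. The order of nonincreasing means gives $\mathrm{LEPT}_{\mathcal F}$.

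**Notation 2.1.** Let $J_i$ be the set that $\mathrm{LS}_{\mathcal F}$ assigns to machine $i$. Let $x_i$ be its expected load and $\alpha_i$ its mass, and put $\ell=\min_ix_i$. Thus $x_i\ge\max(\alpha_i,\ell)$.

**Lemma 2.2.** *We have $\alpha_i\le\ell+1$ and $W(J_i)\le h(\alpha_i)$, where $h(\alpha)=e^{-\alpha}$ on $[0,\ell]$ and $h(\alpha)=e^{-\ell}(\ell+1-\alpha)$ on $[\ell,\ell+1]$.*

*Proof.* For $\alpha_i\le\ell$, use (1). Otherwise let $k$ be the last job assigned to $i$. The expected load of $i$ was at most $\ell$ before this assignment, so $\alpha_i-\ell\le a_k\le1$. By (1), $W(J_i)\le(1-a_k)e^{a_k-\alpha_i}$. Since $(1-y)e^y$ decreases on $[0,1]$, we may replace $a_k$ by $\alpha_i-\ell$. ∎

**Lemma 2.3.** *With $r=\max(1/3,\ell e^{-\ell})$, we have $\Phi(\mathrm{LS}_{\mathcal F})\le(1+r)\max(s,m+\beta)$.*

*Proof.* For $\lambda\in[0,1]$ we have $\max(s,m+\beta)\ge s+\lambda\sum_i(1-\alpha_i)$. It therefore suffices to find $\nu\in[0,1+r]$ with
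$$h(\alpha)\le r\max(\alpha,\ell)+\nu(1-\alpha)\qquad(0\le\alpha\le\ell+1)$$
and to sum over the machines. On each of $[0,\ell]$ and $[\ell,\ell+1]$, the left side is convex and the right side is affine. So we only need to check $\alpha=0,\ell,\ell+1$, where $h$ equals $1,e^{-\ell},0$.

If $\ell\ge r$, take $\nu=r(1+1/\ell)$. The right side then equals $r(\ell+1+1/\ell)\ge3r\ge1$, $\;r/\ell\ge e^{-\ell}$ and $0$. If $\ell<r$, take $\nu=1+r$. The right side then equals $1+r+r\ell$, $\;1+r-\ell$ and $r-\ell$. ∎

The lower bound in (1) cannot give a ratio below $1+e^{-1}$. The next lemma shows that a fixed assignment also has to pay for variance. Let $\sigma^2(J)=\sum_{j\in J}\operatorname{Var}\min(P_j,1)$.

**Lemma 2.4.** *For every $\lambda\in[0.36,0.69]$ and every set $J$ of mass $\alpha$,*
$$W(J)\ge\lambda(1-\alpha)+\tfrac3{16}\sigma^2(J).$$

*Proof.* For a random variable $Y\in[0,1]$, let $\psi(t)=\ln\mathbb Ee^{-tY}$. For $t\ge0$,
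$$\psi''(t)=\min_c\frac{\mathbb E[(Y-c)^2e^{-tY}]}{\mathbb Ee^{-tY}}\ge e^{-t}\operatorname{Var}Y.$$
Integrating twice gives $\psi(\theta)\ge-\theta\,\mathbb EY+(\theta-1+e^{-\theta})\operatorname{Var}Y$ for $\theta>0$.

Put $X=\sum_{j\in J}\min(P_j,1)$. By convexity, $(1-x)^+\ge(e^{\theta(1-x)}-1)/(e^\theta-1)$ for $x\ge0$. Independence and $u-1\ge\ln u$ now give
$$W(J)\ge\frac{\ln\mathbb Ee^{\theta(1-X)}}{e^\theta-1}\ge\frac{\theta}{e^\theta-1}(1-\alpha)+\frac{\theta-1+e^{-\theta}}{e^\theta-1}\,\sigma^2(J).$$
For $\theta=\ln2$ the two coefficients are $0.693\ldots$ and $0.193\ldots$. For $\theta=\ln6$ they are $0.358\ldots$ and $0.191\ldots$. A convex combination of these two inequalities proves the claim. ∎

**Theorem 2.5.** *For every order of the jobs, $\mathrm{LS}_{\mathcal F}$ is a $(1+e^{-1})$-approximation in the class $\mathcal P$ and a $\frac43$-approximation in the class $\mathcal F$. Both ratios are tight for $\mathrm{LEPT}_{\mathcal F}$.*

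*Proof.* Lemma 2.3 gives the first bound. It also gives the second if $\ell\notin[0.5,1.55]$, because then $\ell e^{-\ell}<1/3$. In the remaining case put $\lambda=(3-\ell)/4\in[0.36,0.69]$. We apply Lemma 2.4 to the sets of an optimal assignment. Mass and $\sigma^2$ are additive, so their totals do not depend on the assignment, and
$$OPT_{\mathcal F}\ge\sum_i\Big(x_i+\lambda(1-\alpha_i)+\tfrac3{16}\sigma^2(J_i)\Big).\tag{2}$$

On the other hand, $(1-x)^+\le(2-x)^2/4$ gives $3W(J_i)\le\frac34\sigma^2(J_i)+\frac34(2-\alpha_i)^2$. We claim that
$$\tfrac34(2-\alpha)^2\le\max(\alpha,\ell)+(3-\ell)(1-\alpha)\qquad(0\le\alpha\le\ell+1).$$
Again it suffices to check $\alpha=0,\ell,\ell+1$. The right side exceeds the left by $0$, $\ell^2/4$ and $(1-\ell)^2/4$, respectively. Hence
$$3W(J_i)\le x_i+4\lambda(1-\alpha_i)+\tfrac34\sigma^2(J_i).$$
This says that $x_i+W(J_i)$ is at most $4/3$ times the $i$-th term of (2).

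The matching lower bounds are [14, Theorem 5.1 and Proposition 6.1]. ∎

## 3. The price of fixed assignments for unequal bins

In this section the capacities $c_i$ are arbitrary and the machines may be unrelated. Job $j$ takes time $P_{ij}$ on machine $i$, and different jobs are independent. The input consists of the capacities and the numbers $a_{ij}=\mathbb E\min(P_{ij},c_i)$ and $b_{ij}=\mathbb E(P_{ij}-c_i)^+$. The argument below is related to the $1-e^{-1}$ adaptivity gap for submodular functions [4], and it rounds in the manner of [1].

**Theorem 3.1.** *A fixed assignment of cost at most $(1+e^{-1})OPT_{\mathcal P}$ can be computed in polynomial time. Hence the price of fixed assignments is exactly $1+e^{-1}$ in this model too.*

*Proof.* For a fractional assignment $x=(x_{ij})$, put $\alpha_i=\sum_ja_{ij}x_{ij}$ and $\beta_i=\sum_jb_{ij}x_{ij}$. Define
$$F(x)=\sum_i\big(\beta_i+\max(\alpha_i,c_i)\big),\qquad G(x)=\sum_i\Big(\beta_i+\alpha_i+c_i\prod_j\big(1-x_{ij}a_{ij}/c_i\big)\Big).$$
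In every realization of every policy,
$$\max(X_i,c_i)\ge\sum_{j:A_j=i}(P_{ij}-c_i)^++\max\Big(\sum_{j:A_j=i}\min(P_{ij},c_i),\,c_i\Big).$$
To see this, distinguish whether some job on $i$ exceeds $c_i$. Take $x_{ij}=\mathbb P(A_j=i)$. Non-anticipativity and Jensen's inequality show that $\min F\le OPT_{\mathcal P}$.

We minimize $F$ by linear programming. Since $u+e^{-u}\le(1+e^{-1})\max(u,1)$ for $u\ge0$, we have $G\le(1+e^{-1})F$. The function $G$ is affine in the variables of any single job. We can therefore make the jobs integral one after another without increasing $G$. For integral $x$, the product bound in (1), scaled by $c_i$, shows that $G(x)$ is at least the cost of the assignment. The lower bound already holds for unit bins [14, Theorem 5.1]. ∎

## 4. An approximation scheme: The case of many machines

We return to machines of identical speed. In this section and the next we allow unequal capacities, scaled so that $\max_ic_i=1$, and we aim at an additive error $O(\varepsilon m)$. All constants in $O(\cdot)$ are absolute, and $1/\varepsilon\ge4$ is an integer.

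**Notation 4.1.** Policies may now leave jobs unstarted. The *value* $V(\Pi)\le m$ is the expected amount of work done within the capacities:
$$V(\Pi)=\mathbb E\sum_{j\text{ started}}\min\big(P_j,(c_{A_j}-S_j)^+\big).$$
Its optimum is $V^*$. To *cancel* a start means to leave the machine idle for a simulated copy of the processing time. This loses only the value of the cancelled job.

**Lemma 4.2.** *Every policy that starts all jobs has cost at least $\sum_ic_i+s-V(\Pi)$. Every policy can be completed to one with cost $\sum_ic_i+s-V(\Pi)$.*

*Proof.* Machine $i$ costs at least $c_i$ plus the work it does after time $c_i$. Equality holds if it never idles between $c_i$ and its last completion. To achieve this, cancel all starts on machine $i$ from time $c_i$ on. Then run all remaining jobs consecutively on a machine of capacity $1$, beginning at time $1$ or when its running job ends. For equal capacities no simulation is needed. ∎

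So it suffices to find a policy of value $V^*-O(\varepsilon m)$. For this purpose we may replace $P_j$ by $\min(P_j,1)$. The next lemma allows us to round processing times.

**Lemma 4.3.** *Let $(P_j,P_j')$ be independent pairs with $|P_j-P_j'|\le g$. A policy $\Pi'$ for the $P'_j$ that starts at most $N$ jobs yields a policy for the $P_j$ that starts at most $N$ jobs and has value at least $V(\Pi')-(m+1)Ng$. If $\Pi'$ is deterministic and each $P_j'$ is a function of $P_j$, then the new policy is deterministic.*

*Proof.* Run $\Pi'$ on a virtual clock. Whenever it starts a job, start the real job on the same machine and stop the virtual clock for $g$ time units. When the real job ends, draw $P_j'$ from its conditional law given $P_j$. A real job ends no later than its virtual copy, so the machine and the information are available in time.

Each start is delayed by at most $Ng$. Hence the real work on machine $i$ before time $c_i+Ng$ is at least the virtual work before $c_i$, minus $g$ per job. At most $Ng$ of it is done after $c_i$. ∎

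Round the capacities down to multiples of $\varepsilon$. Round each processing time up to a positive multiple of $\varepsilon/n$. By Lemma 4.3, used in both directions, this loses $O(\varepsilon m)$. For the rest of Sections 4 and 5 we work with this *rounded instance*, in which $P_j\in(0,1]$ and $a_j=\mathbb EP_j$.

We also note the following. If all processing times are positive multiples of some $g$, then we may assume that all start times are multiples of $g$. Indeed, round the start times down. The schedule stays feasible and its value does not decrease. Every completion that the old policy sees before time $(t+1)g$ is seen by the new one by time $tg$.

**Proposition 4.4.** *If $m\ge\varepsilon^{-5}$, then a deterministic policy of value $V^*-O(\varepsilon m)$ can be computed in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Group the machines by capacity. Discard the groups of capacity zero and those with fewer than $\varepsilon^{-3}$ machines. This loses at most $\varepsilon^{-4}\le\varepsilon m$. Let group $k$ have $m_k$ machines of capacity $c_k$, and let $t$ range over the multiples of $\varepsilon/n$ in $[0,c_k)$. Consider the linear program
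$$\begin{aligned}\text{maximize}\quad&\sum_{j,k,t}x_{jkt}\,\mathbb E\min(P_j,c_k-t)\\
\text{s.t.}\quad&\sum_{k,t}x_{jkt}\le1\quad\forall j,\\
&\sum_j\sum_{t'\le t}x_{jkt'}\,\mathbb P(P_j>t-t')\le m_k\quad\forall k,t,\qquad x\ge0.\end{aligned}$$
It is a relaxation: let $x_{jkt}$ be the probability that a policy starts $j$ in group $k$ at time $t$.

Independently for each job $j$, choose the *appointment* $(k,t)$ with probability $(1-\varepsilon)x_{jkt}$, and no appointment otherwise. Start the job at its appointment if a machine of the group is free, and skip it if not.

Job $j$ is certainly started if fewer than $m_k$ other jobs $j'$ have an appointment $(k,t')$ with $t'\le t<t'+P_{j'}$. The number of such jobs is independent of $P_j$ and of the appointment of $j$. It is a sum of independent indicators with mean at most $(1-\varepsilon)m_k$. By Chernoff's bound, it reaches $m_k$ with probability at most $e^{-\varepsilon^2m_k/2}\le\varepsilon$. The expected value is thus at least $(1-\varepsilon)^2$ times the optimum of the program.

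The lower bound just used involves only tail probabilities of sums of independent indicators. These can be computed exactly, also after some appointments have been fixed. The method of conditional expectations therefore derandomizes the choice. ∎

## 5. The general case: Taking few machines into account

Now let $m<\varepsilon^{-5}$. We merge small jobs into bundles, and we show that a policy which starts only a bounded number of bundles and large jobs can imitate an optimal policy. We first select a scale at which intermediate lengths are negligible.

**Notation 5.1.** Let $M=2m/\varepsilon$ and $\gamma=\varepsilon/(mM)$. A *scale* is a number $L\le\gamma$ such that $T=1/L$ is an integer. It determines
$$\rho=\frac{\varepsilon L}M,\quad K=\Big(\frac T\rho\Big)^T,\quad\eta=\frac{\varepsilon L^2}M,\quad N=\frac{5M}\eta,\quad b=\frac{\varepsilon L\eta}{mMK},\quad\delta=b^2.$$
These choices give
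$$\rho TM=\eta T^2M=\varepsilon,\qquad bTmNK=5\varepsilon,\qquad mN\sqrt\delta\le\varepsilon,\qquad4T^2b\le\rho.\tag{3}$$
Define the tiny part and the intermediate part of a job by
$$Y_j=P_j\mathbf 1\{P_j\le\delta\},\qquad D_j=\min(P_j,3L)\,\mathbf 1\{P_j>\delta\}.$$
A job is *clean* if $\mathbb ED_j\le\gamma a_j$ and $a_j\notin(b,\eta]$. A clean job is *small* if $a_j\le b$, and *large* otherwise.

We consider the scales $L_1=\gamma$ and $L_{r+1}=\delta(L_r)$, up to $L_R$ with $R=8/(\gamma\varepsilon)$.

**Lemma 5.2.** *At one of these scales there is a deterministic policy $\Pi$ with $V(\Pi)\ge V^*-3\varepsilon m$ and the following properties, valid for all vectors of processing times. It starts only clean jobs, their total mass is at most $M$, and it starts no job on machine $i$ at or after time $c_i$.*

*Proof.* Take an optimal policy with the last property. The jobs it starts have total length at most $2m$, so their expected total mass is at most $2m$.

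For $p>0$ we have $\sum_r\min(p,3L_r)\mathbf 1\{p>L_{r+1}\}\le7p$. Indeed, the first nonzero term is at most $p$, and the later terms sum to at most $6p$ because $L_{r+1}\le L_r/2$. Moreover, the intervals $(b,\eta]$ of different scales are disjoint. Hence each job fails to be clean at no more than $7/\gamma+1\le8/\gamma$ scales.

At some scale, the started jobs that are not clean thus have expected mass at most $2\varepsilon m$. Cancel them. Also stop the policy just before its total mass would exceed $M$. By Markov's inequality this loses at most $\varepsilon m$. Finally, fix the random choices in the best way. ∎

Fix a scale. The *level* of a random duration $P\in[0,1]$ is
$$Z=\max(0,\lfloor P/L-U\rfloor)\in\{0,\dots,T-1\},$$
where $U$ is an independent uniform variable on $(0,1)$. We have
$$ZL\le P<(Z+2)L.\tag{4}$$
We call the duration *long* if $Z\ge1$. A long duration exceeds $L$. By (4), we know whether a job is long after it has run for at most $2L$ time units.

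Put $y_j=\mathbb EY_j$ and $q_j(z)=\mathbb P(Z_j=z)$. Divide $[0,T]^T$ into $K$ cubes of side $\rho$. Two small jobs belong to the same *class* if their vectors
$$\big(y_j,q_j(1),\dots,q_j(T-1)\big)/a_j$$
lie in the same cube. For each nonempty class $k$, let $(\bar y_k,\bar q_k)$ be the vector of one of its jobs. Then $\bar y_k\le1$ and $\sum_z\bar q_k(z)\le T$.

Greedily split each class into *bundles* with masses in $[b,2b)$, leaving out a mass less than $b$. We treat a bundle $B$ as a single job of duration $\min(1,\sum_{j\in B}P_j)$. It has its own level $Z_B$ and probabilities $q_B(z)$. Put $a_B=\sum_{j\in B}a_j$ and $y_B=\sum_{j\in B}y_j$. The bundles and the large jobs are called *items*.

**Lemma 5.3.** *For every bundle $B$ and every $z\ge1$,*
$$\Big|\mathbb P(Z_B\ge z)-\sum_{j\in B}\mathbb P(Z_j\ge z)\Big|\le\rho a_B/2.$$
*Consequently, every job or bundle $Q$ of class $k$ satisfies*
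$$|y_Q-\bar y_ka_Q|\le\rho a_Q,\qquad|q_Q(z)-\bar q_k(z)a_Q|\le2\rho a_Q\quad(1\le z<T).\tag{5}$$

*Proof.* Let $H_z(P)=\mathbb E(P-zL)^+$. For $1\le z<T$ we have $\mathbb P(Z\ge z)=T\,(H_z(P)-H_{z+1}(P))$. The right side does not change when $P$ is truncated at $1$, so for a bundle we may use the untruncated sum.

For $u,v\ge0$ and $c>0$,
$$0\le(u+v-c)^+-(u-c)^+-(v-c)^+\le\min(u,v)\,\mathbf 1\{u+v>c\}\le2uv/c.$$
Adding the jobs of $B$ one at a time and using independence gives
$$0\le H_z\Big(\sum_{j\in B}P_j\Big)-\sum_{j\in B}H_z(P_j)\le Ta_B^2.$$
So the error in the statement is at most $T^2a_B^2\le\rho a_B/2$, by (3). For $z\ge T$ all terms vanish. Now (5) follows from the definition of the classes. ∎

The next lemma is the core of the scheme.

**Lemma 5.4.** *At the scale of Lemma 5.2, there is a policy for the items that starts at most $2M/b$ of them and has value at least $V(\Pi)-O(\varepsilon m)$.*

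*Proof.* **Step 1: The simulation.** We run $\Pi$ on a virtual clock, in rounds, and process real items alongside it. The starts of $\Pi$ are ordered by time, with ties broken by machine index. Some virtual jobs are *paired* with a real item on the same machine, and their duration becomes known when that item ends. All other virtual jobs receive their duration at once. The *age* of a job or item is the time since its start on its own clock. We maintain the following invariant.

> At the beginning of a round, every running item is paired with a virtual job. Their durations differ by less than $2L$, and the age of the item exceeds that of the job by at least $3L$.

Suppose a round begins at virtual time $t$. By the invariant, the partner of a running item does not end before $t+L$. So we know everything that $\Pi$ can observe about earlier jobs during $[t,t+L)$. Moreover, every machine that $\Pi$ can use in this window is really free.

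If the next start of $\Pi$ is that of a large job $j$ at time $t$, we perform a *large round*. We start $j$ on the same machine and pair it with its virtual copy, which gets the same duration. The virtual clock stays at $t$ until $j$ ends or reaches age $3L$. Otherwise we perform an *ordinary round*, which has three phases.

1. *Preview.* Continue $\Pi$ from time $t$. Give each newly started job $j$ a provisional duration, drawn from the law of $P_j$ given $Z_j=0$. Stop at time $t+L$, or just before a start that would raise the mass of the new jobs above $\eta$. Let $t'$ be the time reached. The new jobs are all small, and they form the *list*. Let $w\le\eta$ be its mass, and let $w_{ik}$ be the mass of the listed jobs of class $k$ on machine $i$.

2. *Execution.* For each pair $(i,k)$, take new bundles of class $k$ until none is left or the next one would raise their mass above $w_{ik}$. A bundle is never taken twice. Let $\Delta\ge0$ be $w$ minus the total mass taken. Each machine runs its bundles consecutively, and it abandons the remaining ones as soon as one turns out to be long. The phase ends when every machine has finished or found a long bundle.

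3. *Outcome.* There are three cases.
   - If no bundle was long, accept the list with its provisional durations and set the virtual clock to $t'$.
   - Suppose exactly one machine $i$ found a long bundle $B$, of class $k$. Choose a listed job $j$ of class $k$ on machine $i$ with probability $a_j/w_{ik}$. Accept the list up to and including $j$, discard the rest, and set the virtual clock to the start time of $j$. Pair $j$ with $B$. When $B$ ends, with level $z$, draw the duration of $j$ afresh from the law of $P_j$ given $Z_j=z$. Use the duration $zL$ if this event has probability zero. We call this the *long outcome* $(j,z)$.
   - If two or more machines found a long bundle, the simulation *fails* and stops.

At the end of an ordinary round, we wait until it has lasted at least as long in real time as in virtual time. After a long outcome we wait another $3L$. Together with (4), this preserves the invariant. The simulation ends when the virtual clock reaches $1$. It defines a non-anticipatory randomized policy for the items.

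**Step 2: Counting.** The following bounds hold in every realization. There are at most $M/\eta$ large rounds. There are at most $mT$ long outcomes, since each creates a virtual job of length at least $L$ that starts before time $1$. A round that accepts its whole list advances the virtual clock by $L$, is followed by a large round, or accepts a mass of at least $\eta-b\ge\eta/2$. Hence there are at most $4M/\eta+(m+1)T+1\le N$ rounds.

The discarded parts of the lists have total mass at most $(mT+1)\eta$. So the lists and the started large jobs have total mass at most $2M$. In particular, at most $2M/b$ items are started.

A class whose bundles never run out contributes less than $2b$ to $\Delta$ per round and machine. A class whose bundles run out contributes in total at most its discarded mass plus $b$. With (3), this gives
$$\sum w\le2M,\qquad T\sum\Delta\le T\big((mT+1)\eta+2bmNK\big)=O(\varepsilon),\tag{6}$$
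where the sums range over the ordinary rounds.

**Step 3: The virtual run has almost the right law.** Consider an *ideal* process with the same previews. It draws independent levels $Z_j$ for the listed jobs, and its outcome is $(j,Z_j)$ for the first long job $j$ in the list, if there is one. Whether a job is listed depends only on the durations of earlier jobs, and the draws for discarded jobs are never used again. So the ideal process generates exactly a run of $\Pi$ with the true distributions.

Condition on the past, including the durations of all items started so far, and on the preview. The bundles taken in this round are independent of all this. For a listed job $j$ of class $k$ on machine $i$, put
$$\tilde q_j(z)=\frac{a_j}{w_{ik}}\sum_{B\text{ taken for }(i,k)}q_B(z).$$
A job or bundle of mass $a$ is long with probability at most $Ta$. Therefore:

- the ideal probabilities of the outcomes $(j,z)$ differ from the $q_j(z)$ by at most $(Tw)^2$ in total;
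- the actual probabilities differ from the $\tilde q_j(z)$ by at most $(Tw)^2$ in total;
- the round fails with probability at most $(Tw)^2$.

By (5), $\sum_{j,z}|q_j(z)-\tilde q_j(z)|\le4\rho Tw+T\Delta$. So the two laws of the outcome have total variation distance $O(\eta T^2w+\rho Tw+T\Delta)$. By (3) and (6), these distances sum to $O(\varepsilon)$ in every realization.

Coupling round by round, the two processes agree with probability $1-O(\varepsilon)$. Let $V_{\rm virt}$ be the virtual work done within the capacities, defined as $0$ in case of failure. Then
$$\mathbb EV_{\rm virt}\ge V(\Pi)-O(\varepsilon m).\tag{7}$$

**Step 4: The real schedule keeps up.** In an ordinary round, let $Y(i)$ be the sum of the $Y_j$ over all jobs in the bundles taken for machine $i$. Let $D$ be the sum of the $D_j$ over the jobs in all bundles taken. Define $Y'(i)$ and $D'$ in the same way from the provisional durations of the listed jobs. The *error* of the round is
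$$E=\delta+\sum_i|Y(i)-Y'(i)|+D+D'+5mL\cdot\mathbf 1\{\text{long outcome}\}.$$
For a large round with job $j$, put $E=\delta+D_j$. Let $\Lambda$ be the sum of the errors of all rounds. Assume for the moment that the simulation does not fail.

First, each round increases the lag of the virtual clock behind real time by at most $E$. A large round lasts $\min(P_j,3L)\le E$. In an ordinary round, machine $i$ needs at most $Y(i)+D$ for the execution phase. We also have $t'-t\ge Y'(i)-\delta$, since all listed jobs on $i$ except the last one end by $t'$. A long outcome adds at most $L$ for setting the clock back and $3L$ for waiting. Thus the lag never exceeds $\Lambda$.

Second, compare the virtual work on each machine $i$ before $c_i$ with the real work before $c_i+L+\Lambda$. The real work falls short by at most $E$ per round, summed over the machines.

- A large job starts at most $\Lambda$ late and loses nothing.
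- Suppose the whole list is accepted. Then all bundles on machine $i$ end by real time $t'+\Lambda$. This is at most $c_i+L+\Lambda$ if $i$ has listed jobs. The bundles provide at least $Y(i)$ work on $i$, while the listed jobs have total length $\sum_iY'(i)+D'$.
- After a long outcome, the accepted jobs other than $j$ start in a window of length $L$ and last less than $2L$ each. They account for at most $3mL$. The bundle paired with $j$ starts at most $\Lambda$ late and is at most $2L$ shorter than $j$.

Hence the real work within the capacities is at least
$$V_{\rm virt}-\Lambda-m(L+\Lambda).\tag{8}$$
This holds trivially in case of failure as well.

It remains to show that $\mathbb E\Lambda=O(\varepsilon)$. We bound each term conditionally on the past and then sum with (3) and (6).

- The terms $\delta$ sum to at most $N\delta\le\varepsilon$.
- All jobs involved are clean, and small jobs have $\mathbb P(Z_j=0)\ge1-Tb\ge1/2$. So the terms $D$, $D'$ and $D_j$ contribute $O(\gamma M)=O(\varepsilon)$.
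- A clean job is long with probability at most $T\,\mathbb ED_j\le T\gamma a_j$. By Lemma 5.3, a long outcome has probability at most $(T\gamma+\rho)w\le2T\gamma w$ given the preview. These terms contribute $O(m\gamma M)=O(\varepsilon)$.
- Given the preview, $Y(i)$ has mean $\sum_{B\text{ on }i}y_B$ and variance at most $\delta$. Put $y_j'=y_j/\mathbb P(Z_j=0)$, so that $0\le y_j'-y_j\le2Tb\,a_j\le\rho a_j$. The difference $Y'(i)-\sum_{j\text{ on }i}y_j'$ is a stopped martingale, because a job is listed before its duration is drawn. Its second moment is at most $2\delta\eta\le\delta$. By (5),
$$\sum_i\Big|\sum_{B\text{ on }i}y_B-\sum_{j\text{ on }i}y_j'\Big|\le3\rho w+\Delta.$$
So the terms $|Y(i)-Y'(i)|$ contribute at most $2mN\sqrt\delta+6\rho M+\mathbb E\sum\Delta=O(\varepsilon)$.

The lemma now follows from (7) and (8). ∎

We can now prove the main result.

**Theorem 5.5.** *For every $\varepsilon>0$, a deterministic algorithm computes a deterministic policy for SEBP with*
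$$\Phi\le(1+\varepsilon)\,OPT_{\mathcal P}$$
*in time $f(\varepsilon)$ times a polynomial in the input size. The number of machines is part of the input and the distributions are arbitrary. For unequal bins, the same running time yields a possibly randomized policy with $\Phi\le OPT_{\mathcal P}+\varepsilon m\max_ic_i$.*

*Proof.* By Lemma 4.2, it suffices to find a policy of value $V^*-O(\varepsilon m)$ for the rounded instance, and then to rescale $\varepsilon$. For unit bins the additive bound implies the multiplicative one, since $OPT_{\mathcal P}\ge m$. Proposition 4.4 covers $m\ge\varepsilon^{-5}$.

For smaller $m$, we try all $R$ scales. At each scale we form the items and compute their distributions by convolution on the grid $\varepsilon/n$. We consider only policies that start at most $N'=2M/b$ items.

Put $g=\varepsilon/N'$ and round the item durations up to multiples of $g$. By Lemma 4.3, policies transfer in both directions with loss $O(\varepsilon m)$. Next, round the probability of each duration below $1$ down to a multiple of $g^2$, and move the remainder to the duration $1$. Each law changes by at most $g$ in total variation. So the value of any policy under consideration changes by at most $mN'g=\varepsilon m$.

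The number of distinct laws is now bounded by a function of $\varepsilon$, and at most $N'$ items of each law are needed. Start times may be restricted to multiples of $g$. The result is a finite decision problem whose size is bounded by a function of $\varepsilon$, and we solve it by backward induction.

By Lemmas 5.2 and 5.4, the best scale gives value $V^*-O(\varepsilon m)$. The resulting policy for the items is a policy for the jobs, which runs the jobs of each bundle consecutively. ∎

**Remark 5.6.** The running time cannot be polynomial in $1/\varepsilon$ as well unless P = NP, because the deterministic problem is strongly NP-hard [6].

## 6. An approximation scheme in the class of fixed assignment policies

We finally answer the question of [14] whether a ratio below $4/3$ is possible in the class $\mathcal F$, for unit bins. The proof combines the method of [2] with the Poisson approximation technique of Li and Yuan [12].

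We use Le Cam's theorem [9] in the following form. Let independent variables take the value $zL$ with probability $q_j(z)$ for $z=1,\dots,T$, and the value $0$ otherwise. Then their sum is within total variation distance $\sum_j\|q_j\|_1^2$ of the compound Poisson law with intensity $\sum_jq_j$. Two compound Poisson laws with intensities $q$ and $q'$ are within distance $\|q-q'\|_1$.

**Theorem 6.1.** *For every $\varepsilon>0$, a $(1+\varepsilon)$-approximation in the class $\mathcal F$ can be computed in time $f(\varepsilon)$ times a polynomial in the input size.*

*Proof.* By (1), it suffices to minimize $\sum_iW(J_i)$ up to $O(\varepsilon)(m+s)$. Truncate and round the processing times as in Section 4. This changes the total waste and the total mass by at most $\varepsilon$.

Now let $L=1/T=\varepsilon^2$. Round each processing time randomly to an adjacent multiple of $L$, preserving its mean. The rounding error of job $j$ has mean zero and variance at most $La_j$. So the waste of a set of mass $\alpha$ changes by at most $\sqrt{L\alpha}\le\varepsilon(1+\alpha)$. Job $j$ is now described by a vector $q_j$ as above, with $\|q_j\|_1\le Ta_j$.

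Divide $[0,T]^T$ into $K$ cubes of side $\varepsilon L$, and put $b=\varepsilon L^2/K$. Classify the jobs of mass at most $b$ by the cube containing $q_j/a_j$, and form bundles as in Section 5. In an optimal assignment, replace the jobs of each class on each machine greedily by bundles of that class, without exceeding their mass. The total missing mass is at most $3mKb$. By Le Cam's theorem, the total waste increases by
$$O\big((T^2b+\varepsilon)(s+1)+TmKb\big)=O(\varepsilon)(m+s).$$

Call the bundles and the jobs of mass greater than $b$ items. By (1), any $N=\lceil\ln(1/\varepsilon)/b\rceil$ items have waste at most $\varepsilon$. We may therefore use at most $N$ items per machine and add all remaining jobs arbitrarily at the end, which can only decrease the waste.

Truncate the items at $1$ and round their probabilities to multiples of $\varepsilon L/N$. This changes the waste by at most $\varepsilon$ per machine. The numbers of item types and of machine configurations are now bounded by functions of $\varepsilon$. Choosing how many machines receive each configuration is an integer program of bounded dimension, which we solve with Lenstra's algorithm [10]. ∎

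## 7. Conclusion and Future work

SEBP has efficient approximation schemes in both classes $\mathcal P$ and $\mathcal F$. The factor $1+e^{-1}$ is thus the price of fixing the assignment, and it is not a computational barrier. Among fixed assignments, LEPT has ratio exactly $4/3$.

Two limitations remain. First, the function $f$ in Theorem 5.5 is of tower type because of the nested scales, and it would be interesting to make it elementary. Second, for unequal bins Theorem 5.5 is a multiplicative scheme only when the largest capacity is within a bounded factor of the average capacity. For arbitrary capacities we have proved only the factor $1+e^{-1}$ of Theorem 3.1.

## References

1. A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Comb. Optim.* 8, 2004.
2. N. Alon, Y. Azar, G. J. Woeginger and T. Yadid. Approximation schemes for scheduling on parallel machines. *J. Scheduling* 1, 1998.
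3. A. Antoniadis, R. Hoeksma, K. Schewior and M. Uetz. Stochastic scheduling with Bernoulli-type jobs through policy stratification. arXiv:2505.03349.
4. A. Asadpour and H. Nazerzadeh. Maximizing stochastic monotone submodular functions. *Management Science* 62, 2016.
5. A. Bhalgat, A. Goel and S. Khanna. Improved approximation results for stochastic knapsack problems. *SODA*, 2011.
6. P. Dell'Olmo, H. Kellerer, M. G. Speranza and Z. Tuza. A 13/12 approximation algorithm for bin packing with extendable bins. *Inform. Process. Lett.* 65, 1998.
7. H. Fu, J. Li and P. Xu. A PTAS for a class of stochastic dynamic programs. *ICALP*, 2018.
8. J. Hwang. A QPTAS for stochastic scheduling of Bernoulli jobs. arXiv:2610.11481.
9. L. Le Cam. An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* 10, 1960.
10. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
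11. A. Levin. Approximation schemes for the generalized extensible bin packing problem. arXiv:1905.09750.
12. J. Li and W. Yuan. Stochastic combinatorial optimization via Poisson approximation. *STOC*, 2013.
13. R. H. Möhring, F. J. Radermacher and G. Weiss. Stochastic scheduling problems I: general strategies. *Z. Oper. Res.* 28, 1984.
14. G. Sagnol and D. Schmidt genannt Waldschmidt. Stochastic extensible bin packing. arXiv:2002.00060.
15. G. Sagnol and D. Schmidt genannt Waldschmidt. Improved bounds for stochastic extensible bin packing under distributional assumptions. *ISCO*, LNCS 13526, 2022.
16. G. Sagnol, D. Schmidt genannt Waldschmidt and A. Tesch. The price of fixed assignments in stochastic extensible bin packing. *WAOA*, 2018.
17. D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121.
18. M. Skutella, M. Sviridenko and M. Uetz. Unrelated machine scheduling with stochastic processing times. *Math. Oper. Res.* 41, 2016.
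19. M. G. Speranza and Z. Tuza. On-line approximation algorithms for scheduling tasks on identical machines with extendable working time. *Ann. Oper. Res.* 86, 1999.
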